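\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper, hmargin={2cm}]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
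\newcommand{\CS}{C_\cS}
\newcommand{\Cb}{\overline{C}_\cS}
\newcommand{\eps}{\varepsilon}

\title[The $\cS$-cone for closed sets of exponents]{Reduced circuits and the duality theory of the $\cS$-cone for arbitrary closed sets of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For finite sets of exponents, Katth\"an, Naumann and Theobald showed that reduced circuits describe the dual of the $\cS$-cone, which includes the SAGE and SONC cones as special cases. We remove the finiteness hypothesis. After adding tangential circuits, which carry second-order data at accumulation points, the description holds for every closed set of exponents.

We then study the closure of the $\cS$-cone. Reducedness governs its extreme rays for all closed sets in dimension at most two, and under mild hypotheses in every dimension, but not for all compact sets in dimension three. Finally, on every compact set that is the closure of its interior, we determine exactly which polynomials are uniform limits of SONC polynomials and which signomials are uniform limits of SAGE signomials. Both answers are conditional SAGE cones.
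\end{abstract}

\maketitle

\section{Introduction}

The inequality of arithmetic and geometric means underlies a family of non-negativity certificates that goes back to Reznick \cite{Rez}. It includes the SAGE signomials of Chandrasekaran and Shah \cite{CS} and the SONC polynomials of Iliman and de Wolff \cite{IdW}. Katth\"an, Naumann and Theobald \cite{KNT} placed both in one cone, the $\cS$-cone $\CS(\cA,\cB)$, whose elements have the form
\begin{equation}\label{eq:func}
 f(x)=\sum_{\alpha\in\cA}c_\alpha|x|^\alpha+\sum_{\beta\in\cB}d_\beta x^\beta,
 \qquad \cA\subseteq\R^n,\quad \cB\subseteq\N^n\setminus(2\N)^n .
\end{equation}
Their main theorem \cite[Theorem 3.5]{KNT} describes the dual cone, for finite $\cA$ and $\cB$, by one inequality for each \emph{reduced circuit}. This is a simplex with a marked inner point that contains no further point of $\cA$. The earlier descriptions in \cite{CS,DNT} used projections. From their theorem, they derived the extreme rays of the $\cS$-cone.

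Reduced circuits also appear in the work of Forsg{\aa}rd and de Wolff \cite{FdW} on the boundary of the SONC cone. Belovs, Blais and Bommireddi \cite{BBB} use a closely related criterion for convexity on finite sets. Murray, Naumann and Theobald \cite{MNT} extended the duality theory to the conditional SAGE cones of Murray, Chandrasekaran and Wierman \cite{MCW2}, and Dressler, Liao and Roshchina \cite{DLR} determined the exposed rays of the SONC cone.

All these results concern a fixed finite set of exponents. The main theorem of \cite{KNT} is false as stated for infinite sets, since an interval supports no non-trivial reduced circuit. Yet the cones of all SAGE signomials and of all SONC polynomials have infinitely many exponents, and questions of approximation are questions about these cones. In \cite[Theorem 4.14]{KNT}, univariate polynomials are approximated by SONC polynomials near the origin, and the authors ask whether SONC polynomials are dense among the non-negative ones. Averkov \cite{Ave} showed that they are not. To our knowledge, the closure has not been determined.

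The aim of this paper is a duality theory for an arbitrary closed set $\cA$ and an arbitrary set $\cB$.

\subsection*{Contributions}
1. We describe the dual $\cS$-cone by reduced circuits, for every closed $\cA$ and every $\cB$; see Theorem~\ref{thm:main}. The description is projection-free and covers all linear functionals. For finite sets it is \cite[Theorem 3.5]{KNT}. Closedness cannot be dropped.

2. We show that every element of the closed $\cS$-cone is an integral of extremal elements, and we extend the reducedness criterion for extreme rays; see Theorem~\ref{thm:rays}.

(a) The criterion holds if $\conv\cA$ is a polyhedron, if $n\le2$, or if $\cA$ is locally convex. It reduces the problem to finite-dimensional cones. For locally convex sets, which include discrete sets, convex sets and closed subgroups, we list the extreme rays explicitly.

(b) The criterion fails for a compact subset of $\R^3$.

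3. We determine the polynomials that can be approximated by SONC polynomials and the signomials that can be approximated by SAGE signomials; see Theorems~\ref{thm:sonc} and~\ref{thm:sage}. This gives the optimal interval in \cite[Theorem 4.14]{KNT} and strengthens non-density to nowhere density.

\smallskip
Some of our tools have well-known models. The proof of Theorem~\ref{thm:main} combines Delaunay simplices with a maximum principle, as in the viscosity characterization of convex functions \cite{ALL,Obe}. Tangential circuits have the shape of the operators in Courr\`ege's theorem \cite{Cou}. The idea of degree-independent inequalities between values of a SONC polynomial is due to Averkov \cite{Ave}, and perturbation by terms of high degree is used in \cite{LN,KNT}.

\section{The $\cS$-cone with infinite supports}

In this section, we recall the finite theory and prove two basic properties of the closed $\cS$-cone: a Harnack inequality and an integral representation.

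\begin{notation}
Throughout, $\cA\subseteq\R^n$ is non-empty and closed, and $\cB\subseteq\N^n\setminus(2\N)^n$ is arbitrary. Functions are defined on $(\R\setminus\{0\})^n$. We put $y=(\ln|x_1|,\dots,\ln|x_n|)$, so that $|x|^\alpha=e^{\alpha\cdot y}$, and regard functions of $|x|$ as functions of $y$. A \emph{signomial} is a finite linear combination of functions $e^{\alpha\cdot y}$. A \emph{posynomial} is a signomial with non-negative coefficients and exponents in $\cA$.
\end{notation}

\begin{definition}
A finite sum \eqref{eq:func} is an \emph{even AG function} if all $d_\beta$ vanish and at most one $c_\alpha$ is negative. It is an \emph{odd AG function} if no $c_\alpha$ is negative and at most one $d_\beta$ is non-zero. The cone $\CS(\cA,\cB)$ consists of the finite sums of non-negative AG functions. Its closure under locally uniform convergence is denoted by $\Cb=\Cb(\cA,\cB)$. The dual cone is
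\[
 \CS(\cA,\cB)^*=\Big\{(v,w)\in\R^\cA\times\R^\cB : \sum_\alpha v_\alpha c_\alpha+\sum_\beta w_\beta d_\beta\ge0 \text{ for all } f\in\CS(\cA,\cB)\Big\}.
\]
\end{definition}

Posynomials count as odd AG functions. The SAGE signomials form the cone $\CS(\R^n,\emptyset)$, and the SONC polynomials form the cone $\CS((2\N)^n,\N^n\setminus(2\N)^n)$; see \cite{MCW1} and \cite[Remark 2.4]{KNT}.

A \emph{circuit} is a pair $(A,\beta)$ with $A\subseteq\cA$ affinely independent and $\beta\in\relint\conv A$. We write $\lambda_\alpha$ for the barycentric coordinates of $\beta$. An \emph{even} circuit has $\beta\in\cA$, and it is \emph{reduced} if $\cA\cap\conv A=A\cup\{\beta\}$. An \emph{odd} circuit has $\beta\in\cB$, and it is \emph{reduced} if $\cA\cap\conv A=A$. We use the conventions $\ln0=-\infty$ and $0\ln0=0$.

\begin{theorem}[{\cite[Theorem 3.5(a)--(c), Propositions 2.10 and 4.4]{KNT}}]\label{thm:finite}
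Let $\cA$ and $\cB$ be finite.
\begin{enumerate}
\item A pair $(v,w)$ lies in $\CS(\cA,\cB)^*$ if and only if $v\ge0$ and every convex combination $\beta=\sum\lambda_\alpha\alpha$ of points of $\cA$ satisfies
\begin{align}
 \ln v_\beta&\le\sum\lambda_\alpha\ln v_\alpha\quad\text{if }\beta\in\cA,\label{eq:even}\\
 \ln|w_\beta|&\le\sum\lambda_\alpha\ln v_\alpha\quad\text{if }\beta\in\cB.\label{eq:odd}
\end{align}
It suffices to consider the convex combinations given by circuits.
\item The cone $\CS(\cA,\cB)$ is closed and pointed. Its extreme rays are generated by the following functions, where $c_\alpha>0$ and $\Theta=\prod_{\alpha\in A}(c_\alpha/\lambda_\alpha)^{\lambda_\alpha}$:
\begin{itemize}
\item[(E1)] $|x|^\beta$ for $\beta\in\cA\setminus\cB$, and $|x|^\beta\pm x^\beta$ for $\beta\in\cA\cap\cB$;
\item[(E2)] $\sum_{\alpha\in A}c_\alpha|x|^\alpha\pm\Theta x^\beta$ for reduced odd circuits with $|A|>1$;
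\item[(E3)] $\sum_{\alpha\in A}c_\alpha|x|^\alpha-\Theta|x|^\beta$ for reduced even circuits with $|A|>1$.
\end{itemize}
\end{enumerate}
\end{theorem}

Part (1) remains true for infinite sets, because $\CS(\cA,\cB)$ is the union of the cones of their finite subsets.

Let $\varphi(t)=e^t-1-t$. This function is non-negative and vanishes only at $0$. For $\beta\in\cA$, a \emph{$\beta$-sum} is a finite sum
\[
 \Phi(y)=\sum_i\nu_i\,\varphi\big((\alpha_i-\beta)\cdot y-s_i\big),\qquad \alpha_i\in\cA,\quad \nu_i\ge0,\quad s_i\in\R,
\]
and its \emph{drift} is $\sum_i\nu_i(\alpha_i-\beta)$. If the drift is zero, then the linear terms cancel, and $|x|^\beta\Phi$ is a non-negative even AG function.

We call a function as in (E3) a \emph{singular circuit function}, whether or not the circuit is reduced. It vanishes at a point $y_0$ where all $c_\alpha e^{\alpha\cdot y_0}/\lambda_\alpha$ are equal. Its gradient vanishes there too, so with $\nu_\alpha=c_\alpha e^{(\alpha-\beta)\cdot y_0}$ it equals
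\begin{equation}\label{eq:bregman}
 |x|^\beta\sum_{\alpha\in A}\nu_\alpha\,\varphi\big((\alpha-\beta)\cdot(y-y_0)\big),
\end{equation}
where the drift is zero.

\begin{proposition}\label{prop:harnack}
For $\delta>0$ there is a constant $C$, depending only on $n$ and $\delta$, with the following property. The restriction of any $f\in\Cb$ to an orthant extends to an entire function of $y$, and
\[
 |f(z)|\le C\,(1+\|\operatorname{Im}z\|^2)\sum_{u\in\{\pm\delta,\pm2\delta\}^n}f(y+u)
\]
for all $y\in\R^n$ and $z\in\mathbb{C}^n$ with $\|\operatorname{Re}z-y\|_\infty\le\delta$. In particular, convergent sequences in $\Cb$ converge with all derivatives.
\end{proposition}

\begin{proof}
First let $f=e^{\gamma\cdot y}\ell(y)^2$ with $\gamma\in\R^n$ and $\ell$ affine. After a translation, the base point $y$ is $0$. Choose signs $\sigma_j$ with $\sigma_j\gamma_j\ge0$, and put $u_0=\delta\sigma$ and $u_j=u_0+\delta\sigma_j\mathbf{e}_j$. These $n+1$ points are affinely independent, so $|\ell(z)|^2\le C(1+\|\operatorname{Im}z\|^2)\sum_j\ell(u_j)^2$. Moreover, $\gamma\cdot u_j\ge\delta\|\gamma\|_1\ge\gamma\cdot\operatorname{Re}z$. This gives the inequality for $f$.

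The inequality is preserved by sums and by integrals with respect to positive measures. On an orthant, a non-negative AG function agrees with a non-negative even AG function with exponents in $\cA\cup\cB$. By Theorem~\ref{thm:finite}(2), it is a sum of monomials and functions \eqref{eq:bregman}. Hence Taylor's formula
\begin{equation}\label{eq:taylor}
 \varphi(t)=t^2\int_0^1(1-r)e^{rt}\,dr
\end{equation}
proves the inequality on $\CS(\cA,\cB)$. The statements on $\Cb$ follow from Vitali's convergence theorem.
\end{proof}

Let $\cG\subseteq\Cb$ be the closure of the set of all singular circuit functions and all non-negative odd AG functions with at most $n+1$ even terms. By Theorem~\ref{thm:finite}(2), every element of $\CS(\cA,\cB)$ is a finite sum of elements of $\cG$.

We will repeatedly use the following observation. Suppose that $f$ generates an extreme ray of a closed convex cone $F\subseteq\Cb$, and that $f=\int g\,d\pi(g)$ with $g\in F$ almost everywhere. Then the integral over each Borel set is a multiple of $f$, and hence so is almost every $g$.

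\begin{proposition}\label{prop:choquet}
Every $f\in\Cb$ is the barycenter of a probability measure on a compact subset of $\cG$. In particular, all extreme rays of $\Cb$ lie in $\cG$. Moreover, $f$ is the barycenter of a probability measure concentrated on $0$ and the extreme rays of $\Cb$.
\end{proposition}

\begin{proof}
Let $f_k\to f$ with $f_k\in\CS(\cA,\cB)$. Enumerate the points with $y\in\mathbb{Z}^n$ as $x^{(1)},x^{(2)},\dots$, and choose $\eps_j>0$ such that $\omega(g)=\sum_j\eps_jg(x^{(j)})$ satisfies $\omega(f_k)\le1$ for all $k$. By Proposition~\ref{prop:harnack}, Montel's theorem and Fatou's lemma, $\cK=\{g\in\Cb:\omega(g)\le1\}$ is compact, convex and metrizable, and $\omega$ is positive on $\Cb\setminus\{0\}$.

Since $\omega$ is additive, each $f_k$ lies in $\conv(\cG\cap\cK)$. Thus $f$ is the barycenter of a probability measure on the compact set $\cG\cap\cK$. Additivity also shows that the non-zero extreme points of $\cK$ generate extreme rays of $\Cb$. The last claim is therefore Choquet's theorem \cite{Phe}: each point of a compact convex metrizable set is the barycenter of a measure on the extreme points.
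\end{proof}

\section{Tangential circuits and the dual of the $\cS$-cone}

In this section, we allow outer points of a circuit to merge with its inner point, and we prove the main theorem. The merging points are recorded by their first and second moments.

For $\beta\in\cA$, let $\cA_\beta$ be the intersection of $\cA$ with the smallest face of $\conv\cA$ that contains $\beta$. Then $\beta\in\relint\conv\cA_\beta$.

\begin{definition}
A pair $(b,Q)\in\R^n\times\R^{n\times n}$ is a \emph{jet} at $\beta\in\cA$ if there are finitely supported weights $\mu_k\ge0$ on $\cA_\beta$, with supports shrinking to $\beta$, such that
\[
 \sum_\alpha\mu_{k,\alpha}(\alpha-\beta)\to b,\qquad \sum_\alpha\mu_{k,\alpha}(\alpha-\beta)(\alpha-\beta)^T\to Q .
\]
We say that $(\mu_k)$ \emph{represents} $(b,Q)$. For a non-zero jet and a function $\psi\colon\cA\to[-\infty,\infty)$ that is finite at $\beta$, let
\[
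 D_{b,Q}\psi(\beta)=\inf_{(\mu_k)}\ \liminf_{k\to\infty}\ \sum_\alpha\mu_{k,\alpha}\big(\psi(\alpha)-\psi(\beta)\big),
\]
where the infimum runs over the representing sequences. We set $D_{0,0}\psi(\beta)=0$.
\end{definition}

If $\psi$ extends to a $C^2$ function near $\beta$, then Taylor expansion gives
\[
 D_{b,Q}\psi(\beta)=b\cdot\nabla\psi(\beta)+\tfrac12\tr\big(Q\,\nabla^2\psi(\beta)\big).
\]

\begin{definition}
A \emph{generalized even circuit} consists of a point $\beta\in\cA$, a finite set $A\subseteq\cA\setminus\{\beta\}$, weights $\nu\in\R^A_{>0}$ and a jet $(b,Q)$ at $\beta$, such that
\begin{equation}\label{eq:balance}
 b+\sum_{\alpha\in A}\nu_\alpha(\alpha-\beta)=0
\end{equation}
and one of the following holds:
\begin{enumerate}
\item $(b,Q)=0$ and $(A,\beta)$ is a circuit (the \emph{ordinary} case);
\item $(b,Q)\ne0$ and $A\cup\{\beta\}$ is affinely independent (the \emph{tangential} case, where $A$ may be empty).
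\end{enumerate}
It is \emph{reduced} if $\cA\cap\conv(A\cup\{\beta\})=A\cup\{\beta\}$.
\end{definition}

Since $Q$ is positive semidefinite, every generalized even circuit satisfies
\begin{equation}\label{eq:variance}
 \tr Q+\sum_{\alpha\in A}\nu_\alpha\|\alpha-\beta\|^2>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\emptyset\ne\cA\subseteq\R^n$ be closed, let $\cB\subseteq\N^n\setminus(2\N)^n$, and let $(v,w)\in\R^\cA\times\R^\cB$.
\begin{enumerate}
\item If $(v,w)\in\CS(\cA,\cB)^*$, then $v\ge0$, and the restriction of $v$ to $\cA\cap\Delta$ is upper semicontinuous for every simplex $\Delta$ with vertices in $\cA$.
\item Suppose that $v$ has the properties in part (1), and put $\psi(\alpha)=\ln v_\alpha$. The following are equivalent:
\begin{itemize}
\item[(a)] $(v,w)\in\CS(\cA,\cB)^*$.
\item[(b)] Every odd circuit satisfies \eqref{eq:odd}, and every generalized even circuit with $v_\beta>0$ satisfies
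\begin{equation}\label{eq:gen}
 \sum_{\alpha\in A}\nu_\alpha\big(\psi(\beta)-\psi(\alpha)\big)\le D_{b,Q}\psi(\beta).
\end{equation}
\item[(c)] Every reduced odd circuit satisfies \eqref{eq:odd}, and every reduced generalized even circuit with $v_\beta>0$ satisfies \eqref{eq:gen}.
\end{itemize}
\end{enumerate}
\end{theorem}

In the ordinary case, $\nu$ is a multiple of $\lambda$, and \eqref{eq:gen} is \eqref{eq:even}. If $\cA$ is finite, then all jets vanish and semicontinuity is automatic, so we recover \cite[Theorem 3.5]{KNT}. If $\cA=\R^n$ and $\psi$ is smooth, then the even part of (c) says $\nabla^2\psi\succeq0$. In between, a single inequality can couple derivatives with distant exponents.

\begin{example}
Let $\cA$ consist of the arc $\gamma(t)=(t,t^2)$, $|t|\le1$, and the point $\alpha_0=(0,-1)$. The vertices of the triangle $\conv\cA$ carry no generalized even circuit. At $\beta=\gamma(t)$ with $|t|<1$, the jets are $(s\gamma'+\frac r2\gamma'',\,r\gamma'\gamma'^T)$ with $s\in\R$ and $r\ge0$.

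The rest of the arc lies above the tangent at $\beta$, so \eqref{eq:balance} forces $\alpha_0\in A$. A triangle spanned by $\alpha_0$ and two points of the arc contains the arc between them. Hence, up to scaling, the only reduced generalized even circuit at $\beta$ has $A=\{\alpha_0\}$, $\nu=1$, $s=t$ and $r=1-t^2$. If $v>0$ and $u=\psi\circ\gamma$ is of class $C^2$, then $v\in\CS(\cA,\emptyset)^*$ if and only if
\[
 u(t)-\psi(\alpha_0)\le t\,u'(t)+\tfrac12(1-t^2)\,u''(t)\qquad\text{for }|t|<1 .
\]
\end{example}

\begin{remark}
Neither closedness nor semicontinuity can be omitted. For $\cA=\mathbb{Q}$, take $\psi(\alpha)=-|\alpha-\sqrt2|$. For $\cA=\R$, take $\psi(0)=-1$ and $\psi=0$ elsewhere. With $\cB=\emptyset$, both functions satisfy (c) and violate \eqref{eq:even}.
\end{remark}

The proof in \cite{KNT} is an induction on the number of exponents in a simplex. We replace it by a maximum principle, for which we only need to know that reduced circuits exist. The first lemma is the usual construction of a Delaunay simplex.

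\begin{lemma}\label{lem:delaunay}
Let $E\subseteq\R^n$ be compact and $\beta\in\relint\conv E$. There are an affinely independent set $A\subseteq E$ with $\beta\in\relint\conv A$ and an affine function $\ell$ such that $\|\alpha\|^2\ge\ell(\alpha)$ on $E$, with equality on $A$.
\end{lemma}

\begin{proof}
Consider the lowest point above $\beta$ of the compact set $\conv\{(\alpha,\|\alpha\|^2):\alpha\in E\}$. Since $\beta\in\relint\conv E$, the graph of an affine function $\ell$ supports the set from below at this point. Write the point as a convex combination of as few lifted points of $E$ as possible. These are affinely independent and lie on the graph of $\ell$. Let $A$ be their projection.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\Delta$ be a simplex of positive dimension with vertices in $\cA$, and let $\beta\in\cA\cap\relint\Delta$. There is a reduced generalized even circuit at $\beta$ with $A\subseteq\Delta$ whose jet is represented by weights on $\cA\cap\Delta$.
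\end{lemma}

\begin{proof}
Translate so that $\beta=0$, and work in $\spann\Delta$. Note that $\cA\cap\Delta\subseteq\cA_\beta$. For small $r>0$, the compact set $E_r=\{\alpha\in\cA\cap\Delta:\|\alpha\|\ge r\}$ contains the vertices of $\Delta$. Lemma~\ref{lem:delaunay} gives a set $A_r$ and a function $\ell_r$. Scale the barycentric coordinates of $0$ to weights $\nu_r$ with
\[
 \sum_{\alpha\in A_r}\nu_{r,\alpha}\,\alpha=0,\qquad\sum_{\alpha\in A_r}\nu_{r,\alpha}\|\alpha\|^2=1 .
\]
We have $\ell_r(0)>0$, and $\ell_r$ is bounded above on the vertices of $\Delta$ independently of $r$. As $0\in\relint\Delta$, the coefficients of $\ell_r$ are bounded.

Choose a sequence $r\to0$ along which $|A_r|$ is constant, the points of $A_r$ converge, and $\ell_r\to\ell$. The points with non-zero limit have bounded weights, which we may assume to converge. After merging equal limits and discarding zero weights, we obtain a set $A\subseteq(\cA\cap\Delta)\setminus\{0\}$ with weights $\nu>0$. The remaining points tend to $0$. Their first moment tends to $b=-\sum_{\alpha\in A}\nu_\alpha\alpha$, and their second moment is bounded. Along a subsequence, they represent a jet $(b,Q)$ with $\tr Q+\sum_{\alpha\in A}\nu_\alpha\|\alpha\|^2=1$.

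If $(b,Q)=0$, then $A\neq\emptyset$ and $0\in\conv A$, and we replace $A$ by a minimal subset whose convex hull contains $0$. Otherwise, by Carath\'eodory's theorem, we replace $A$ by a linearly independent subset of which $-b$ is a positive combination. With the corresponding weights, this is a generalized even circuit.

The function $\|\alpha\|^2-\ell(\alpha)$ is non-negative on $(\cA\cap\Delta)\setminus\{0\}$ and non-positive on $A\cup\{0\}$. By strict convexity, it is negative at all other points of $\conv(A\cup\{0\})$. Hence the circuit is reduced.
\end{proof}

We also use an elementary fact: if $p_k\to p$ in a polytope $\Pi$, then
\begin{equation}\label{eq:polytope}
 p_k=(1-t_k)p+t_kz_k\qquad\text{with } z_k\in\Pi,\quad t_k\in[0,1],\quad t_k\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1): We know that $v\ge0$. Let $\beta_k\to\beta$ in $\cA\cap\Delta$. By \eqref{eq:polytope}, \eqref{eq:even} and the AM/GM inequality, $v_{\beta_k}\le(1-t_k)v_\beta+t_k\max_\alpha v_\alpha$, where $\alpha$ runs over the vertices of $\Delta$. Thus $\limsup v_{\beta_k}\le v_\beta$.

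(2): The implication (b) $\Rightarrow$ (c) is trivial.

(a) $\Rightarrow$ (b): By Theorem~\ref{thm:finite}(1), only tangential circuits need an argument. Let $(\mu_k)$ represent $(b,Q)$. By \eqref{eq:balance}, the vectors $\sum_\alpha(\mu_k+\nu)_\alpha(\alpha-\beta)$ lie in $\spann(\cA_\beta-\beta)$ and tend to $0$. Since $\beta\in\relint\conv\cA_\beta$, this space is positively spanned by finitely many vectors of $\cA_\beta-\beta$. So there are non-negative weights $\rho_k\to0$ on a fixed finite subset of $\cA_\beta$ such that $\mu_k+\nu+\rho_k$ has barycenter $\beta$. Now \eqref{eq:even} gives
\[
 \sum_\alpha(\mu_k+\nu+\rho_k)_\alpha\big(\psi(\alpha)-\psi(\beta)\big)\ge0 .
\]
In particular, all terms are finite. The contribution of $\rho_k$ has limit superior at most $0$, and \eqref{eq:gen} follows.

(c) $\Rightarrow$ (a): Suppose that an even circuit $(A_0,\beta_0)$ violates \eqref{eq:even}, and put $\Delta_0=\conv A_0$. Then there is an affine function $\ell$ with $\ell\ge\psi$ on $A_0$ and $\ell(\beta_0)<\psi(\beta_0)$. Let $p(\alpha)=\ell(\alpha)-\eps\|\alpha\|^2$, where $\eps>0$ is so small that $\psi-p$ is larger at $\beta_0$ than on $A_0$. By semicontinuity, $\psi-p$ attains its maximum on the compact set $\cA\cap\Delta_0$ at some point $\beta$. We have $\beta\notin A_0$, $v_\beta>0$, and
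\begin{equation}\label{eq:touch}
 \psi(\alpha)-\psi(\beta)\le\nabla p(\beta)\cdot(\alpha-\beta)-\eps\|\alpha-\beta\|^2\qquad\text{for all }\alpha\in\cA\cap\Delta_0 .
\end{equation}
Apply Lemma~\ref{lem:exist} to the face of $\Delta_0$ that contains $\beta$ in its relative interior. We sum \eqref{eq:touch} first with the weights representing the jet, and then with the weights $\nu$, using \eqref{eq:balance}. This gives
\begin{align*}
 D_{b,Q}\psi(\beta)&\le\nabla p(\beta)\cdot b-\eps\tr Q,\\
 \sum_{\alpha\in A}\nu_\alpha\big(\psi(\beta)-\psi(\alpha)\big)&\ge\nabla p(\beta)\cdot b+\eps\sum_{\alpha\in A}\nu_\alpha\|\alpha-\beta\|^2 .
\end{align*}
By \eqref{eq:variance}, this reduced circuit violates \eqref{eq:gen}, contrary to (c). Hence \eqref{eq:even} holds for all even circuits.

Finally, let $(A,\beta)$ be an odd circuit. Lemma~\ref{lem:delaunay}, applied to $\cA\cap\conv A$, gives an odd circuit $(A',\beta)$ with barycentric coordinates $\lambda'$. It is reduced, again by strict convexity. For $\gamma\in A'$, let $\lambda(\gamma)$ be the barycentric coordinates of $\gamma$ with respect to $A$. Then (c) and the even case yield
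\[
 \ln|w_\beta|\le\sum_{\gamma\in A'}\lambda'_\gamma\psi(\gamma)\le\sum_{\gamma\in A'}\sum_{\alpha\in A}\lambda'_\gamma\lambda_\alpha(\gamma)\psi(\alpha)=\sum_{\alpha\in A}\lambda_\alpha\psi(\alpha).
\]
Theorem~\ref{thm:finite}(1) now gives (a).
\end{proof}

\section{The closed $\cS$-cone}

\subsection{Extreme rays}

We now turn to the primal counterpart of Theorem~\ref{thm:main}. Let $\beta\in\cA$, and let $A\subseteq\cA\setminus\{\beta\}$ be such that $(A,\beta)$ is a circuit or $A\cup\{\beta\}$ is affinely independent. We call $(A,\beta)$ a \emph{reduced pair} if $\cA\cap\conv(A\cup\{\beta\})=A\cup\{\beta\}$. It defines the finite-dimensional cone
\[
 F(A,\beta)=\Cb\cap\Big\{p(y)|x|^\beta+\sum_{\alpha\in A}c_\alpha|x|^\alpha : p\in\R[y],\ \deg p\le2,\ c\in\R^A\Big\}.
\]
Consider the following hypotheses.
\begin{itemize}
\item[(H1)] Every non-extreme point of $\conv\cA$ has a neighborhood in $\conv\cA$ that is a polytope.
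\item[(H2)] $\cA$ is \emph{locally convex}: every $\beta\in\cA$ is the center of a ball $U$ such that $\cA\cap U$ is convex. In this case we put $V_\beta=\spann((\cA\cap U)-\beta)$.
\end{itemize}
Clearly (H1) holds if $\conv\cA$ is a polyhedron. It also holds whenever $n\le2$. Indeed, a non-extreme boundary point of a two-dimensional convex set lies inside a boundary segment, and a triangle over this segment is a neighborhood of the point.

\begin{theorem}\label{thm:rays}
For every closed $\cA$, the following functions generate extreme rays of $\Cb(\cA,\cB)$:
\begin{enumerate}
\item the functions (E1) and (E2);
\item the non-monomial generators of extreme rays of $F(A,\beta)$, for all reduced pairs $(A,\beta)$.
\end{enumerate}
Under (H1) or (H2), and in particular for $n\le2$, there are no other extreme rays.
\end{theorem}

\begin{corollary}\label{cor:rays}
Let $\cA$ be closed and locally convex. The extreme rays of $\Cb(\cA,\cB)$ are generated exactly by the functions (E1), (E2) and the following:
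\begin{itemize}
\item[(a)] $|x|^\beta(u\cdot y-s)^2$, where $\beta\in\cA$, $0\ne u\in V_\beta$ and $s\in\R$;
\item[(b)] $|x|^\beta\sum_{\alpha\in A}\nu_\alpha\varphi((\alpha-\beta)\cdot(y-y_0))$, where $(A,\beta)$ is a reduced pair with $A\neq\emptyset$, $y_0\in\R^n$, and $\nu\in\R^A_{>0}$ spans the space of linear relations among the vectors $\alpha-\beta$ modulo $V_\beta$.
\end{itemize}
\end{corollary}

For discrete $\cA$ we have $V_\beta=0$, and the list is (E1)--(E3). For convex $\cA$, type (b) does not occur. For $\cA=[0,1]\cup\{2\}$, the function $|x|(|x|-1-\ln|x|)$ is of type (b).

The proofs rest on two lemmas. The first describes the limits of circuit functions.

\begin{lemma}\label{lem:limits}
Every $g\in\cG$ is a non-negative odd AG function or has the form
\begin{equation}\label{eq:limit}
 g=g_0+|x|^\beta(q+\Phi),\qquad\Phi=\sum_{\alpha\in A}\nu_\alpha\,\varphi\big((\alpha-\beta)\cdot y-s_\alpha\big).
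\end{equation}
Here $g_0$ is a posynomial, $\beta\in\cA$, $q\in\R[y]$ is non-negative of degree at most two, $A\subseteq\cA\setminus\{\beta\}$ is finite, and $\nu>0$. The representation can be chosen with the following properties.
\begin{enumerate}
\item Under (H1) or (H2), $|x|^\beta(q+\Phi')\in\Cb$ for every $\beta$-sum $\Phi'$ with the same drift as $\Phi$.
\item Under (H2), $q$ is a sum of squares $(u\cdot y-s)^2$ with $u\in V_\beta$, and the drift of $\Phi$ lies in $V_\beta$.
\end{enumerate}
Conversely, under (H2) and for every $\beta\in\cA$, the product of $|x|^\beta$ with any such square, or with any $\beta$-sum with drift in $V_\beta$, lies in $\Cb$.
\end{lemma}

\begin{proof}
We pass to subsequences without further mention. A locally bounded sequence $c_ke^{\alpha_k\cdot y}$ with $\|\alpha_k\|\to\infty$ tends to zero locally uniformly. Since $\cA$ is closed, a limit of posynomials with at most $n+1$ terms is therefore a posynomial. The odd term of a non-negative odd AG function is dominated by its even part, and $\cB$ is discrete. So limits of the odd generators of $\cG$ are odd AG functions.

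Now let $g=\lim g_k$ with singular circuit functions $g_k=|x|^{\beta_k}\Phi_k$, where
\[
 \Phi_k=\sum_ih_{ik},\qquad h_{ik}=\nu_{ik}\,\varphi(a_{ik}\cdot y-s_{ik}),\qquad\sum_i\nu_{ik}a_{ik}=0,\qquad \beta_k+a_{ik}\in\cA .
\]
The number of terms is fixed and at most $n+1$. With $c_{ik}=\nu_{ik}e^{-s_{ik}}$, we have
\begin{equation}\label{eq:laplace}
 \sum_{j=1}^n\Big(\frac{\partial}{\partial y_j}-\beta_{k,j}\Big)^2g_k=\sum_ic_{ik}\|a_{ik}\|^2e^{(\beta_k+a_{ik})\cdot y}.
\end{equation}
By Proposition~\ref{prop:harnack}, the derivatives of $g_k$ converge. If $\|\beta_k\|\to\infty$, then \eqref{eq:laplace} divided by $\|\beta_k\|^2$ tends to $g$, and $g$ is a posynomial.

So let $\beta_k\to\beta$. By \eqref{eq:laplace}, each $c_{ik}\|a_{ik}\|^2e^{a_{ik}\cdot y}$ is locally bounded. The functions $h_{ik}$ are convex, non-negative and locally bounded, so they converge locally uniformly to functions $h_i\ge0$. There are three cases.

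\emph{Case $a_{ik}\to0$.} The Hessians of $h_{ik}$ tend to a constant matrix, so $h_i$ is a polynomial of degree at most two.

\emph{Case $\|a_{ik}\|\to\infty$.} Here $c_{ik}e^{a_{ik}\cdot y}\to0$. Thus $h_i$ is affine and non-negative, hence constant, and $\nu_{ik}a_{ik}\to0$.

\emph{Case $a_{ik}\to a_i\ne0$.} Here $c_{ik}\to c_i$. So the affine part of $h_{ik}$ converges, and $\nu_{ik}\to\nu_i$. If $\nu_i>0$, then $h_i\ge0$ forces $c_i>0$, and $h_i=\nu_i\varphi(a_i\cdot y-s_i)$ for some $s_i$. Let $J$ be the set of these indices. If $\nu_i=0$, then $|x|^\beta h_i$ is a posynomial. We move it to $g_0$ and replace $h_{ik}$ by $\nu_{ik}\varphi(a_{ik}\cdot y)$, which has the same drift and tends to zero.

After these replacements, put $q_k=\sum_{i\notin J}h_{ik}$, $q=\lim q_k$ and $\Phi=\sum_{i\in J}h_i$. Terms of $\Phi$ with equal $a_i$ can be merged, because $\sum\nu_i\varphi(t-s_i)=(\sum\nu_i)\varphi(t-s)+\kappa$ for some $s\in\R$ and $\kappa\ge0$. Adding the constants $\kappa$ to $q$ gives \eqref{eq:limit}. Merging preserves (1) and (2), so we verify them before merging. Let $m_k=\sum_{i\in J}\nu_{ik}a_{ik}$, which tends to the drift $m$ of $\Phi$.

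Assume (H1). If $J=\emptyset$, then $q_k$ and $\Phi'$ have drift zero, and (1) is clear. Otherwise, write $\Phi'=\sum_j\nu'_j\varphi((\alpha'_j-\beta)\cdot y-s'_j)$. After adding a vanishing term with $\alpha'_j=\beta$ and $s'_j=0$, we may assume that $M=\sum_j\nu'_j$ exceeds $\sum_{i\in J}\nu_i$. Then $p=\beta+m/M$ is a proper convex combination of $\beta$ and the points $\beta+a_i$, $i\in J$. So $p$ is not an extreme point of $\conv\cA$. The points $p_k=\beta_k+m_k/M$ tend to $p$ and lie in $\conv\cA$ for large $k$. By (H1) and \eqref{eq:polytope}, there are a finite set $E\subseteq\cA$, probability vectors $\rho_k$ on $E$ and numbers $t_k\to0$ in $[0,1]$ with $p_k=(1-t_k)p+t_k\sum_{\gamma}\rho_{k,\gamma}\gamma$. The $\beta_k$-sum
\[
 \Phi'_k=(1-t_k)\sum_j\nu'_j\,\varphi\big((\alpha'_j-\beta_k)\cdot y-s'_j\big)+t_kM\sum_{\gamma\in E}\rho_{k,\gamma}\,\varphi\big((\gamma-\beta_k)\cdot y\big)
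\]
tends to $\Phi'$. Since $\sum_j\nu'_j\alpha'_j=Mp$, its drift is $M(p_k-\beta_k)=m_k$. Thus $q_k+\Phi'_k$ has drift zero, and $|x|^{\beta_k}(q_k+\Phi'_k)$ is a non-negative AG function. Passing to the limit proves (1).

Assume (H2). If $a_{ik}\to0$, then $a_{ik}\in V_\beta$ for large $k$. All other indices $i\notin J$ have $\nu_{ik}a_{ik}\to0$ and contribute constants to $q$. So $m\in V_\beta$, and $q$ is invariant under translations by $V_\beta^\perp$. This proves (2).

For the converse statement, let $\beta'\in\relint(\cA\cap U)$, with $U$ as in (H2). Let $\ell=u\cdot y-s$ with $u\in V_\beta$. Given a $\beta$-sum with drift in $V_\beta$, replace $\beta$ by $\beta'$ to obtain a $\beta'$-sum $\Psi$ with drift $m'\in V_\beta$. For small $\eps>0$, both
\[
 |x|^{\beta'}\eps^{-2}\big(e^{\eps\ell}+e^{-\eps\ell}-2\big)\qquad\text{and}\qquad|x|^{\beta'}\big(\Psi+\eps^{-1}\varphi(-\eps m'\cdot y)\big)
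\]
are non-negative AG functions with exponents in $\cA$. Let $\eps\to0$ and then $\beta'\to\beta$. This proves the converse statement, which together with (2) implies (1).
\end{proof}

Let $\bar g$ denote the average of $g$ over all sign changes of $x$. By Lemma~\ref{lem:limits}, for $g\in\cG$ the function $\bar g$ lies in $\Cb$ and is a finite sum $\sum_\gamma r_\gamma(y)|x|^\gamma$ with $\gamma\in\cA$ and polynomial coefficients $r_\gamma$ of degree at most two. Its \emph{exponents} are the $\gamma$ with $r_\gamma\ne0$.

\begin{lemma}\label{lem:growth}
Let $f=\int g\,d\pi(g)$ for a finite measure $\pi$ on a compact subset of $\cG$. Suppose that $\bar f=\sum_{\gamma\in E}p_\gamma(y)|x|^\gamma$ with $E$ finite and $p_\gamma\in\R[y]$. Then for almost every $g$, the exponents of $\bar g$ lie in $\conv E$, and the coefficient of $\bar g$ is a non-negative constant at each vertex $\alpha$ of $\conv E$ for which $p_\alpha$ is constant.
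\end{lemma}

\begin{proof}
Put $h(u)=\max_{\gamma\in E}\gamma\cdot u$. For each $u\in\mathbb{Q}^n$ there is a $d\in\N$ with $\bar f(tu)=O(t^de^{th(u)})$ as $t\to\infty$. We take $d=0$ if $u$ exposes a vertex with constant $p_\alpha$. By Fatou's lemma, almost every $g$ satisfies $\liminf_t t^{-d}e^{-th(u)}\bar g(tu)<\infty$ for all rational $u$.

Fix such a $g\ne0$. For $u$ in a dense open set, $\bar g(tu)\sim c\,t^{\deg r_\gamma}e^{t\gamma\cdot u}$, where $\gamma$ is the exponent of $\bar g$ maximizing $\gamma\cdot u$. Here $c>0$, since $\bar g\geq 0$. The first claim follows by choosing $u$ to separate an exponent from $\conv E$, and the second by choosing $u$ to expose $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Let $f$ be one of the listed functions, and let $f=f_1+f_2$ in $\Cb$. Represent $f_1$ and $f_2$ by Proposition~\ref{prop:choquet}, and let $\pi$ be the sum of the two measures on $\cG$.

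In case (1), $\bar f$ is a posynomial on an affinely independent set $A$ with $\cA\cap\conv A=A$. By Lemma~\ref{lem:growth}, almost every $\bar g$ is a posynomial on $A$. Since $g$ equals $\bar g$ or is a non-negative odd AG function, it lies in the closed cone $\CS(A,\cB\cap\conv A)$. So do $f_1$ and $f_2$. By Theorem~\ref{thm:finite}(2), they are multiples of $f$.

In case (2), all points of $A$ are vertices of $\conv(A\cup\{\beta\})$. Lemma~\ref{lem:growth} and reducedness give $\bar g\in F(A,\beta)$, and hence $\bar g\in\R_+f$, almost everywhere. Being extremal and not a monomial, $f$ is not a posynomial. Hence the non-zero odd AG functions form a null set, and $g=\bar g\in\R_+f$ almost everywhere.

Conversely, assume (H1) or (H2), and let $f$ generate an extreme ray of $\Cb$. If $f\in\CS(\cA,\cB)$, then $f$ is extremal in the cones of all sufficiently large finite subsets of $\cA$ and $\cB$. So it is of type (E1), (E2) or (E3), and the last type falls under (2).

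Now let $f\notin\CS(\cA,\cB)$. By Proposition~\ref{prop:choquet}, $f$ has the form \eqref{eq:limit}, and Lemma~\ref{lem:limits}(1) with $\Phi'=\Phi$ gives $g_0=0$. It remains to show that $(A,\beta)$ is a reduced pair. Write $\ell_\alpha=(\alpha-\beta)\cdot y-s_\alpha$.

Suppose that $\sum_{\alpha\in A}\mu_\alpha(\alpha-\beta)=0$ with $\mu\ne0$. Then $h=|x|^\beta\sum\mu_\alpha\varphi(\ell_\alpha)$ is a non-zero signomial, and $f\pm\eps h\in\Cb$ for small $\eps$ by Lemma~\ref{lem:limits}(1). So $f$ is a multiple of $h$. As its coefficients on $A$ are positive, $f$ is an AG function, a contradiction. Thus $A\cup\{\beta\}$ is affinely independent.

Suppose that $\conv(A\cup\{\beta\})$ contains a further point $\gamma\in\cA$. Write $\gamma-\beta=\sum\theta_\alpha(\alpha-\beta)$ with $\theta\ge0$ and $\sum\theta_\alpha\le1$, and put
\[
 H=\sum_\alpha\theta_\alpha\varphi(\ell_\alpha)-\varphi\Big(\sum_\alpha\theta_\alpha\ell_\alpha\Big)=\sum_\alpha\theta_\alpha e^{\ell_\alpha}+\Big(1-\sum_\alpha\theta_\alpha\Big)-e^{\sum_\alpha\theta_\alpha\ell_\alpha}.
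\]
Then $|x|^\beta H$ is a non-negative AG function. It involves $|x|^\gamma$, so it is not a multiple of $f$. For small $\eps>0$, the function $\Phi-\eps H$ is a $\beta$-sum with the same drift as $\Phi$. Hence $f-\eps|x|^\beta H\in\Cb$, which contradicts extremality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rays}]
Let $f$ be extremal and not of type (E1) or (E2). Then $f$ is not an odd AG function, so it has the form \eqref{eq:limit}. By Lemma~\ref{lem:limits}, $f$ is of type (a) or equals $|x|^\beta\Phi$ with drift in $V_\beta$. In the second case, $\nu$ can be perturbed in both directions along any relation modulo $V_\beta$, so $\nu$ spans these relations. If the vectors $\alpha-\beta$ are linearly independent, then $y_0$ exists, and the preceding proof shows that $(A,\beta)$ is reduced. Otherwise the drift is zero, and $f$ is of type (E3). In both cases, $f$ is of type (b).

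Conversely, let $f$ be of type (a), with $A=\emptyset$, or of type (b). Then $f\in\Cb$, and $f$ has a zero $y_0$. Let $f=\int g\,d\pi(g)$ as above. Almost every non-zero $g$ has $\bar g\in F(A,\beta)$ and $\bar g(y_0)=0$, so $\bar g$ is not a posynomial. Thus $g=|x|^\gamma(q_g+\Phi_g)$ as in \eqref{eq:limit}, for some $\gamma$. The coefficients of $g$ on $A$ are non-negative constants, so $\gamma\ne\beta$ would make $g$ a posynomial. Hence $\gamma=\beta$.

Each term of $\Phi_g$ has its exponent in $A$ and vanishes at $y_0$, and the drift lies in $V_\beta$. In case (b), it follows that $|x|^\beta\Phi_g$ is a multiple of $f$. Comparing coefficients gives $\int q_g\,d\pi=0$, so $q_g=0$ almost everywhere. In case (a), $\Phi_g=0$, and almost every $q_g$ vanishes on the hyperplane $u\cdot y=s$. So it is a multiple of $(u\cdot y-s)^2$.
\end{proof}

The bound $n\le2$ in Theorem~\ref{thm:rays} is sharp.

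\begin{example}\label{ex:three}
Let $\cB=\emptyset$, and consider the compact set
\[
 \cA=\big\{(0,0,t):t\in\{0,1,2\}\big\}\cup\big\{(k^{-1},k^{-2},t):k\ge1,\ t\in\{-k^{-1},0,2\}\big\}.
\]
Since $\varphi(2y_3)+2k\varphi(-y_3/k)\to\varphi(2y_3)$, the function $f=e^{2y_3}-1-2y_3$ lies in $\Cb$. It belongs to no $F(A,\beta)$ with a reduced pair, because $(0,0,1)$ lies between its exponents. Nevertheless, it is extremal.

To see this, let $f=\int g\,d\pi(g)$ as above. Almost every $g$ vanishes at $y=0$ and has its exponents on the third axis. If $g\neq0$, then $g$ is not a posynomial. By the proof of Lemma~\ref{lem:limits}, it is a limit of singular circuit functions whose inner exponents tend to this axis. The first two coordinates of the points of $\cA$ lie on a parabola, so every even circuit lies on a vertical line.

If infinitely many of the approximating circuits lie on the axis, then $g$ is a multiple of $(e^{y_3}-1)^2$. Otherwise their exponents tend to $0$ and $(0,0,2)$, and $g=q+\nu f$ with a positive semidefinite quadratic form $q$. Since $f$ has neither a term $e^{y_3}$ nor a quadratic term, almost every $g$ is a multiple of $f$.
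\end{example}

\subsection{Limits of SONC polynomials}

In this subsection, polynomials are functions on all of $\R^n$. An \emph{AG polynomial with inner exponent $\beta$} is a polynomial whose terms, except possibly the one at $x^\beta$, have even exponents and non-negative coefficients. Sums of AG polynomials that are non-negative on a given set are the conditional SAGE polynomials of \cite{MCW2}. For compact $K\subseteq\R^n$, put
\[
 M_\alpha=\max_{x\in K}|x^\alpha|,\qquad\widehat K=\{x\in\R^n:|x^\alpha|\le M_\alpha\text{ for all }\alpha\in\N^n\}.
\]
For example, $\widehat K=K$ for $K=[-r,r]^n$.

\begin{theorem}\label{thm:sonc}
Let $\emptyset\ne K\subseteq\R^n$ be compact and the closure of its interior, and let $U$ be the set of its interior points without zero coordinates.
\begin{enumerate}
\item If a sequence of SONC polynomials converges pointwise on $K$, then the limit is given on $U$ by a single absolutely convergent power series. In particular, the SONC polynomials are nowhere dense among the non-negative polynomials, for the supremum norm on $K$.
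\item For a polynomial $f$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a uniform limit of SONC polynomials on $K$.
\item[(b)] $f$ is the pointwise limit of a sequence of SONC polynomials on $K$.
\item[(c)] $f$ is a sum of AG polynomials that are non-negative on $\widehat K$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Let $f_k=\sum_\alpha c_{k,\alpha}x^\alpha$ converge pointwise to $f$, and let $\xi\in U$. For small $\delta$, Proposition~\ref{prop:harnack} bounds the $f_k$ uniformly on the complex torus with radii $e^\delta|\xi_j|$. Cauchy's estimate gives $|c_{k,\alpha}\xi^\alpha|\le C_\xi e^{-\delta|\alpha|}$, where $|\alpha|=\sum_j\alpha_j$. Every coefficientwise accumulation point of $(f_k)$ is thus a power series that agrees with $f$ near $\xi$, and so it is unique. Hence $c_{k,\alpha}\to c_\alpha$, and by dominated convergence
\begin{equation}\label{eq:l1}
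 \sum_\alpha|c_\alpha-c_{k,\alpha}|\,|\xi^\alpha|\to0\qquad\text{for all }\xi\in U .
\end{equation}
In particular, the closure of the SONC cone in $C(K)$ consists of functions that are analytic on $U$. It is therefore nowhere dense among the non-negative continuous functions, in which squares of polynomials are dense.

(2): The implication (a) $\Rightarrow$ (b) is trivial.

(b) $\Rightarrow$ (c): Fix $r\in[\frac12,1)$. Since $U$ is dense in $K$, the open sets $\{x:r|x_j|<|\xi_j|\text{ for all }j\}$ with $\xi\in U$ cover $K$. By compactness and \eqref{eq:l1}, the numbers
\[
 \eps_k=\sum_\alpha|c_\alpha-c_{k,\alpha}|\,r^{|\alpha|}M_\alpha
\]
tend to zero. The identity
\[
 f+\eps_k=f_k+\sum_\alpha\Big(|c_\alpha-c_{k,\alpha}|\,r^{|\alpha|}M_\alpha+(c_\alpha-c_{k,\alpha})x^\alpha\Big)
\]
writes $f+\eps_k$ as a finite sum of AG polynomials that are non-negative on $r\widehat K$.

We remove the exponents outside $E_0=\supp f\cup\{0\}$ by the elimination argument of \cite{MCW1,MCW2}. Group the sum as $\sum_{\beta\in E}g_\beta$, where $g_\beta$ has inner exponent $\beta$ and the finite set $E\supseteq E_0$ contains all occurring exponents. Let $\gamma\in E\setminus E_0$. The coefficient of $x^\gamma$ is some $a_\beta\ge0$ in $g_\beta$ for $\beta\ne\gamma$, and it is $-a=-\sum_{\beta\neq\gamma}a_\beta$ in $g_\gamma$. If $a>0$, replace each $g_\beta$, $\beta\neq\gamma$, by $g_\beta+(a_\beta/a)g_\gamma$. If $a=0$, add $g_\gamma$ to another summand. Either step removes $\gamma$ from $E$.

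So we may take $E=E_0$. Now let $r\to1$, choosing $k$ so that $\eps_k\to0$. The summands are non-negative on $\frac12\widehat K$, which has interior points, and their sum is bounded there. Hence their coefficients are bounded, and a subsequence converges to a decomposition as in (c).

(c) $\Rightarrow$ (a): We may assume that $f$ is a single AG polynomial. Let $\eps>0$. The closed set $Z=\{f\le-\eps\}$ is disjoint from $\widehat K$. Consider monomial squares $m=(x^\alpha/t)^2$ with $t>M_\alpha$. They are less than $1$ on $K$, and the sets $\{m>1\}$ cover $Z$.

Choose one such square for each unit vector $\alpha$. The part of $Z$ on which these $n$ squares are at most $2$ is compact. So we can extend them to a finite family $(m_i)$ with $\mu=\max_im_i\ge1+\eta$ on $Z$, for some $\eta>0$. As $\mu$ dominates a positive multiple of $\|x\|^2$, we have $|f|\le C\mu^{\deg f}\le\mu^N$ on $Z$ for large $N$. Then $f+\eps+\sum_im_i^N$ is a non-negative AG polynomial, hence SONC. It tends to $f+\eps$ uniformly on $K$.
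\end{proof}

\begin{example}
For $f=(1+x)^4$, the result \cite[Theorem 4.14]{KNT} gives approximation on compact subsets of $(-x_0,x_0)$, where $x_0<0.19$ is the first positive root of $1-4x-6x^2-4x^3+x^4$. In fact, $f$ is a uniform limit of SONC polynomials on $[-r,r]$ if and only if $r\le2-\sqrt2\approx0.586$.

Sufficiency follows from $f=(1+2x)^2+x^2(2+4x+x^2)$. For $2-\sqrt2<r<1$, consider the linear functional $x^k\mapsto(-1)^k\max\{2^{-k},r^{k-2}/4\}$. Its value on an AG polynomial $g$ is at least $g(-\frac12)$ or $g(-r)/(4r^2)$, depending on the inner exponent. Its value on $f$ is $(2-4r+r^2)/4<0$, so (c) fails.
\end{example}

\subsection{Limits of SAGE signomials}

Real exponents can accumulate, so there is no analogue of \eqref{eq:l1} for signomials. We use the dual cone for $\cA=\R^n$ instead. All sets in this subsection lie in $y$-space.

\begin{theorem}\label{thm:sage}
Let $\emptyset\ne K\subseteq\R^n$ be compact and the closure of its interior. A signomial $f$ is a uniform limit of SAGE signomials on $K$ if and only if it is a sum of even AG functions, with exponents in $\supp f$, that are non-negative on $X=\conv K$.
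\end{theorem}

\begin{proof}
Let $g$ be non-negative on $X$, with non-negative coefficients except possibly at $\beta$, and let $\eps>0$. The function $e^{-\beta\cdot y}g$ is bounded below on $\R^n$. It is at least $-\eps$ on some polytope $\{y:u_i\cdot y\le t_i+\eta\text{ for all }i\}$, where $\eta>0$ and $u_i\cdot y<t_i$ on $X$. For large $N$, the AG function $g+e^{\beta\cdot y}(\eps+\sum_ie^{N(u_i\cdot y-t_i)})$ is therefore non-negative on $\R^n$. Letting $N\to\infty$ and $\eps\to0$ proves sufficiency.

For necessity, let $f_k\to f$ uniformly on $K$, with $f_k$ SAGE. The sums in the statement form a closed convex cone $C_X$, because $X$ has interior points. Suppose that $f\notin C_X$, and choose $v\in C_X^*$ with $v(f)<0$. After adding a small multiple of the evaluation at a point of $X$, we have $v>0$.

For each $\beta\in\supp f$, there is a $y_\beta\in X$ with $v_\alpha\ge v_\beta e^{(\alpha-\beta)\cdot y_\beta}$ for all $\alpha\in\supp f$ (compare \cite{MCW2}). Otherwise the minimax theorem gives $c\ge0$ and $\eta>0$ with $\sum_{\alpha\ne\beta}c_\alpha(v_\beta e^{(\alpha-\beta)\cdot y}-v_\alpha)-\eta\ge0$ on $X$. Multiplying by $e^{\beta\cdot y}/v_\beta$ yields an element of $C_X$ on which $v$ takes the value $-\eta$, which is impossible.

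Thus $\alpha\mapsto\max_\beta v_\beta e^{(\alpha-\beta)\cdot y_\beta}$ is a log-convex extension of $v$ to $\R^n$. Move the $y_\beta$ slightly, so that they lie in the interior of $\conv E$ for a finite set $E$ of interior points of $K$. Then convolve with a narrow non-negative mollifier of compact support. The result $V$ is smooth and log-convex, and still $V(f)<0$. By \eqref{eq:even}, $V(f_k)\ge0$.

Put $W(\alpha)=\sum_{y\in E}e^{\alpha\cdot y}$. All derivatives of $V$ are $O(e^{-\delta\|\alpha\|}W)$ for some $\delta>0$, and all derivatives of $1/W$ are $O(1/W)$. Hence $V/W$ is a Schwartz function, and $V(\alpha)/W(\alpha)=\int e^{i\alpha\cdot\theta}\rho(\theta)\,d\theta$ for a Schwartz function $\rho$. Every signomial $g$ therefore satisfies
\[
 V(g)=\sum_{y\in E}\int_{\R^n}g(y+i\theta)\,\rho(\theta)\,d\theta .
\]
By Proposition~\ref{prop:harnack} and Vitali's theorem, $f_k(y+i\theta)\to f(y+i\theta)$ for $y\in E$, with a bound $O(1+\|\theta\|^2)$ that is uniform in $k$. So $V(f)=\lim V(f_k)\ge0$, a contradiction.
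\end{proof}

As a consequence, the classical SAGE cone has a description that involves no circuits.

\begin{corollary}
A signomial $f$ is SAGE if and only if $f(y)=\int e^{\beta\cdot y}\ell(y)^2\,d\pi(\beta,\ell)$ on $\R^n$, for a positive Radon measure $\pi$ on the pairs consisting of a point $\beta\in\R^n$ and an affine function $\ell$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:bregman} and \eqref{eq:taylor}. Conversely, the integrands lie in $\Cb(\R^n,\emptyset)$ by Lemma~\ref{lem:limits}. So do the integrals over compact sets, and by Dini's theorem so does $f$. Apply Theorem~\ref{thm:sage} to the cubes $[-r,r]^n$, with one summand for each $\beta\in\supp f$. The summands are bounded on the unit cube. As $r\to\infty$, a subsequence converges to a SAGE decomposition of $f$.
\end{proof}

\section{Outlook and open problems}

Reduced circuits describe the dual $\cS$-cone for every closed set of exponents. On the primal side, Example~\ref{ex:three} rules out an equally general statement. Under (H1), Theorem~\ref{thm:rays} reduces the extreme rays to the cones $F(A,\beta)$, but we have listed them explicitly only for locally convex sets. It would be interesting to do so for semialgebraic sets of exponents.

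Two further questions remain. One is whether the constrained theory of \cite{MNT} extends to infinite supports. The other is to describe the limits of SONC polynomials on compact sets without interior points, where our use of Proposition~\ref{prop:harnack} breaks down.

\end{document}
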